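\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Unravelling mean-field Lindblad equations:\\ noise-independent error bounds and Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
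\maketitle

\begin{abstract}
{\small\bf We show that $N$ interacting quantum trajectories approximate the nonlinear Lindblad equation with mean square error at most $6e^{\beta t}/N$, for every normalized unravelling and every initial state. For a bounded pair interaction $A$ one can take $\beta=26\|A\|$, whatever the Hamiltonian and the Lindblad operators, bounded or not. The result also covers the Coulomb interaction with quantum Fokker--Planck noise of any strength. The bias is of order $1/N$ in trace norm, also with respect to the $N$-body Lindblad equation. In three regimes the mean square bound is uniform in time.}
\end{abstract}

\section*{Introduction}
A quantum system in contact with a memoryless environment is described by a density operator that solves a Lindblad equation. This equation can be unravelled: its solution is the mean of a random pure state, called a quantum trajectory. Sampling trajectories replaces an operator by a collection of vectors, and is a standard numerical method \cite{DCM,GP}. The gain is largest on large state spaces, such as that of a particle in the continuum. There the Hamiltonian, the Lindblad operators and the pair potential are often all unbounded.

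For many particles with a mean-field interaction, the one-particle state obeys a nonlinear equation in the limit \cite{Spohn,AM}. Building on the mean-field trajectories of Kolokoltsov \cite{Kol22}, Chalal and Amini \cite{CA} proposed to solve it with $N$ trajectories that move in the field of their empirical mean. They proved a mean square error $C/N$ on $[0,T]$ for diffusive trajectories, a bounded Hamiltonian $H$, a bounded Lindblad operator $L$ and a Hilbert--Schmidt interaction $A$. Their constant grows exponentially with $T$, with the size of $L$ and with the Hilbert--Schmidt norm of $A$. No nonzero pair potential on $\R^d$ is Hilbert--Schmidt, so the bound degenerates when a discretization of such a model is refined.

Later work has concentrated on the entangled $N$-body dynamics. For the Lindblad equation in finite dimension with a faithful initial state, relative entropy bounds were obtained in \cite{AC,GLW}. They give the rate $N^{-1/2}$ for marginals in trace norm. The monitored $N$-body system is studied in \cite{BGH,Guo,Kol26,Kar}. For closed systems the rate $1/N$ is known for bounded potentials \cite{PPS}, and for the Coulomb potential with pure data of finite energy \cite{CLS}. These results do not concern the particle method, for which we know of no estimate beyond that of \cite{CA}.

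In this letter we prove an error bound for the method under a single condition of Kato type. It holds for every bounded interaction with every one-particle Lindblad semigroup, and for the Coulomb interaction with the standard models of quantum Brownian motion. The constants do not depend on the unravelling, which may have jumps or be chosen adaptively. We also bound the bias, compare the trajectories directly with the $N$-body equation, and give estimates that are uniform in time.

The usual coupling argument \cite{Sz} needs stability of individual trajectories, which is not available in this generality. We instead test the tensor product of the trajectories against observables evolved by the true $N$-body dynamics. The resulting function is affine in each trajectory, so It\^o's formula has no second-order term and the noise drops out. The remainder is controlled by a second-order Lieb--Robinson bound.

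Several ingredients have precedents. First-order Lieb--Robinson bounds for mean-field dynamics are due to Erd\H{o}s and Schlein \cite{ES}, and higher-order differences in the particles were used classically by Duerinckx \cite{Due}. Testing against operators with vanishing partial traces follows \cite{DMTL}. Kato smoothing was applied to the closed Coulomb problem in \cite{FKS}. Comparison of generators along a backward flow is a familiar device for classical particles \cite{MMW}, as is the use of stability of the limit to get uniformity in time \cite{DG,DT}.

\subsection*{Notation}
Let $\HH$ be a separable Hilbert space, $\mathcal B_1(\HH)$ the trace class and $\mathcal S(\HH)$ the set of states. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We take $N\ge2$ and write $[N]=\{1,\dots,N\}$. The partial trace over the factor $l$ is $\tr_l$, and $\mathsf S$ is the flip on $\HH\otimes\HH$. For a pair $\mathsf e\subset[N]$, the operator $\bA_{\mathsf e}$ acts as $A$ on the two factors in $\mathsf e$. If $B$ and $X$ are self-adjoint and $BX$ is trace class, we set $[B,X]:=BX-(BX)^\dagger$.

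\section*{Setting}
A single particle evolves by a strongly continuous semigroup $P_t=e^{t\mathcal L}$ of completely positive trace-preserving maps on $\mathcal B_1(\HH)$. Typically
\[
\mathcal L\rho=-\ii[H,\rho]+\sum_i\Big(L_i\rho L_i^\dagger-\tfrac12\{L_i^\dagger L_i,\rho\}\Big),
\]
but the main estimates do not use this form. The interaction $A$ is a self-adjoint operator on $\HH\otimes\HH$ that commutes with $\mathsf S$. It may be unbounded, and we call $A_{(n)}:=A\mathbf 1_{|A|\le n}$ its truncations. For a positive trace-class $\sigma$ on $\HH\otimes\HH$ put
\[
\fa(\sigma):=\sup_n\tr\big(A_{(n)}^2\sigma\big)^{1/2}=\|A\sigma^{1/2}\|_2\in[0,\infty].
\]
If $\sigma$ is a state with $\fa(\sigma)<\infty$, then
\begin{equation}\label{comm}
\|[A,\sigma]\|_1\le2\|A\sigma\|_1\le2\fa(\sigma).
\end{equation}
Our standing assumption involves only two non-interacting particles:
\begin{equation}\label{K}\tag{K}
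\eta(\beta):=\sup_{\sigma\in\mathcal S(\HH\otimes\HH)}\int_0^\infty e^{-\beta t}\,\fa\big(P_t^{\otimes2}\sigma\big)\,\dd t\ \longrightarrow\ 0\qquad(\beta\to\infty).
\end{equation}
We call $\beta\ge0$ \emph{admissible} if $\eta(\beta)\le1/26$. It is then admissible for every truncation.

For the main singular example, take $\HH=L^2(\R^d)$, with position $x$ and momentum $p$. Given $\omega,\zeta\ge0$, let $\mathsf c_t$ and $\mathsf s_t$ solve $\ddot y+\zeta\dot y+\omega^2y=0$ with initial data $(1,0)$ and $(0,1)$. We say that $P$ is of \emph{Langevin type} if there are random vectors $\xi_t$ such that
\begin{equation}\label{lang}
P_t^*\big(e^{\ii q\cdot x}\big)=\E\big[e^{\ii q\cdot\xi_t}\big]\,e^{\ii q\cdot(\mathsf c_tx+\mathsf s_tp)},\qquad q\in\R^d .
\end{equation}
This covers a free particle with random momentum kicks. With Gaussian $\xi_t$, it covers the quantum Fokker--Planck semigroups (see \cite{AS}) given by
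\[
H=\tfrac12(p^2+\omega^2x^2)+\tfrac\zeta4(x\cdot p+p\cdot x),\qquad L_i=\alpha x_i+\alpha'p_i,\qquad \zeta=2\operatorname{Im}(\bar\alpha\alpha').
\]

\begin{proposition}\label{p:ex}
Assumption \eqref{K} holds in the following cases.
\begin{enumerate}
\item $A$ is bounded and $P$ is arbitrary. Then $\beta=26\|A\|$ is admissible.
\item $d\ge3$, $P$ is of Langevin type, and $A=V(x_1-x_2)$ with $V$ real, even and in the weak space $L^{d,\infty}$. This includes $V=g/|x|$ for $g\in\R$. Then
\[
\beta=C_d\big(\|V\|_{L^{d,\infty}}^2+\omega+\zeta\big)
\]
is admissible, whatever the noise $\xi$. If a bounded Hamiltonian $H'$ and a bounded Lindblad operator $L'$ are added to $\mathcal L$, it suffices to add $C_d(\|H'\|+\|L'\|^2)$ to $\beta$.
\end{enumerate}
\end{proposition}

\subsubsection*{Mean-field approximation}
Set $Q(\gamma,\gamma'):=-\ii\tr_2[A,\gamma\otimes\gamma']$. For bounded $A$ this equals $-\ii[A^{\gamma'},\gamma]$, where $A^{\gamma'}=\tr_2\big(A(\mathbf 1\otimes\gamma')\big)$.\footnote{In \cite{CA} the mean field is written with the kernel variables in another order. Reordering them does not change the Hilbert--Schmidt norm. We use the partial trace, as in \cite{AC}.} Fix any $\rho_0\in\mathcal S(\HH)$. The $N$-body and the nonlinear Lindblad equations are
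\begin{align}
\frac{\dd\brho^N_t}{\dd t}&=\sum_{l=1}^N\mathcal L_l\brho^N_t-\frac{\ii}{N}\sum_{\mathsf e}[\bA_{\mathsf e},\brho^N_t],&\brho^N_0&=\rho_0^{\otimes N},\label{Nbody}\\
\frac{\dd m_t}{\dd t}&=\mathcal Lm_t+Q(m_t,m_t),&m_0&=\rho_0.\label{MF}
\end{align}
By a solution we mean a continuous path of states that satisfies the Duhamel form of the equation, and for which $\fa$ of the two-particle states is locally integrable in time. The $k$-particle marginal of $\brho^N_t$ is denoted by $\brho^{N:k}_t$.

\begin{proposition}\label{p:wp}
Equations \eqref{Nbody} and \eqref{MF} have unique global solutions. They are the trace-norm limits of the solutions with truncated interaction.
\end{proposition}

\subsubsection*{Pure state trajectories}
In the method of \cite{CA}, the trajectory $\gamma_{t,l}=|\psi_{t,l}\rangle\langle\psi_{t,l}|$ has the interaction drift
\begin{equation}\label{drift}
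b_{t,l}:=\frac1N\sum_{j\ne l}Q(\gamma_{t,l},\gamma_{t,j})+\frac{\varepsilon}{N}\,Q(\gamma_{t,l},\gamma_{t,l})
\end{equation}
with $\varepsilon=1$. We also allow $\varepsilon=0$, which removes the self-interaction and is the choice we make for singular $A$. With one Lindblad operator, independent Wiener processes $W^l$ and $v_l=\operatorname{Re}\langle\psi_l,L\psi_l\rangle$, the diffusive system reads
\begin{equation}\label{SSE}
\dd\psi_l=-\ii\Big(H+\frac1N\sum_{j\ne l}A^{\gamma_j}+\frac\varepsilon NA^{\gamma_l}\Big)\psi_l\,\dd t-\frac12\big(L^\dagger L-2v_lL+v_l^2\big)\psi_l\,\dd t+(L-v_l)\psi_l\,\dd W^l .
\end{equation}
Thus $\dd\gamma_l=(\mathcal L\gamma_l+b_l)\dd t$ up to a martingale, and the martingales of different particles have no covariation. These are the only features of the dynamics that we shall use.

\subsubsection*{Particle methods}
\begin{definition}\label{def}
A \emph{particle unravelling} is a family $(\gamma_{t,l})_{l\in[N]}$ of adapted c\`adl\`ag processes in $\mathcal S(\HH)$ with the following properties.
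\begin{enumerate}
\item[(U1)] The $\gamma_{0,l}$ are independent with mean $\rho_0$.
\item[(U2)] $\E\int_0^T\fa(\gamma_{t,l}\otimes\gamma_{t,j})\,\dd t<\infty$ for all $T$ and all $(l,j)$ that occur in \eqref{drift}.
\item[(U3)] For $s\le t$ let $M^t_l(s):=P_{t-s}\gamma_{s,l}-\int_0^sP_{t-r}b_{r,l}\,\dd r$. The processes $s\mapsto\tr(OM^t_l(s))$ are martingales, and any two of them with different labels $l$ have zero quadratic covariation. Here $O$ runs through some set of bounded operators that separates the points of $\mathcal B_1(\HH)$.
\end{enumerate}
\end{definition}

The Monte Carlo estimator of $m_t$ is $\overline\gamma_t:=\frac1N\sum_l\gamma_{t,l}$. We assume neither the Markov property, nor exchangeability, nor uniqueness. Here are some pure state examples.

\begin{proposition}\label{p:traj}
Each of the following systems has a global solution which is a particle unravelling.
\begin{enumerate}
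\item System \eqref{SSE} with bounded $A$ and $L$ and any self-adjoint $H$.
\item System \eqref{SSE} on $L^2(\R^3)$ with $H=p^2/2$, $V=g/|x|$ and $\varepsilon=0$, if $L$ and $L^\dagger$ are bounded on $L^2$ and on $H^1$, and $\psi_{0,l}=\psi_0\in H^1$.
\item Wave functions in $L^2(\R^3)$ with the same $H,V,\varepsilon$, driven by independent white-noise forces of intensity $\lambda$. This unravels $L_i=\sqrt\lambda\,x_i$, $i=1,2,3$.
\end{enumerate}
\end{proposition}

\section*{Propagation of chaos}
Fix an admissible $\beta$. For a particle unravelling with $\varepsilon=1$, we assume that $A$ is bounded and take $\beta=26\|A\|$.

For bounded $A$ and $J\subset[N]$, let $\bT^J_t$ be the semigroup of \eqref{Nbody} with all pairs that meet $J$ deleted, and let $\bT_t:=\bT_t^\emptyset$. These maps are completely positive and trace preserving, by Trotter's formula. The first lemma transfers \eqref{K} to the interacting dynamics, uniformly in $N$.

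\begin{lemma}[Smoothing]\label{l:smooth}
We have $\E\int_0^\infty e^{-\beta t}\fa(\sigma_t)\,\dd t\le1/24$ in each of the following cases.
\begin{enumerate}
\item $\sigma_t=\gamma_{t,l}\otimes\gamma_{t,j}$ for a system satisfying \textup{(U2)} and \textup{(U3)}, and $(l,j)$ occurs in \eqref{drift}.
\item $\sigma_t=m_t\otimes m_t$ for a solution of \eqref{MF}.
\item $A$ is bounded and $\sigma_t$ is a two-particle marginal of $\bT^J_t\brho$, for any $J$ and any state $\brho$.
\end{enumerate}
\end{lemma}

Call a self-adjoint $X\in\mathcal B_1(\HH^{\otimes N})$ \emph{$J$-centred} if $\tr_lX=0$ for every $l\in J$. Such operators measure the joint dependence of an observable on all the particles in $J$.

\begin{lemma}[Second-order Lieb--Robinson bound]\label{l:LR}
Let $A$ be bounded, $K\ge1$ and $\theta\in\R$. Suppose that for $|J|\in\{1,2\}$, all $J$-centred $X$ and all pairs $\mathsf e$,
\begin{equation}\label{LRhyp}
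\|\bT^J_tX\|_1\le Ke^{\theta t}\|X\|_1,\qquad\int_0^\infty e^{-\theta t}\big\|[\bA_{\mathsf e},\bT^J_tX]\big\|_1\dd t\le\tfrac1{12}\|X\|_1 .
\end{equation}
Let $O$ be self-adjoint with $\|O\|\le1$, acting on $k$ particles, and put
\[
c_J:=\sup\big\{e^{-\theta t}|\tr(O\,\bT_tX)|\ :\ t\ge0,\ X\text{ is $J$-centred},\ \|X\|_1\le1\big\}.
\]
Then
\[
\sum_lc_{\{l\}}\le\tfrac43Kk,\qquad\sum_{l<j}c_{\{l,j\}}\le K\big(k^2-\tfrac23k\big).
\]
\end{lemma}

\begin{theorem}[Monte Carlo approximation]\label{t:main}
For every particle unravelling, every $t\ge0$ and every $I\subset[N]$ with $|I|=k$,
\begin{align}
\E\Big[\tr\Big((m_t-\overline\gamma_t)^2\Big)\Big]&\le\frac{6e^{\beta t}}{N},\label{mse}\\
\Big\|\E\Big[\bigotimes_{l\in I}\gamma_{t,l}\Big]-\brho^{N:k}_t\Big\|_1&\le\frac{k^2e^{\beta t}}{4N},\label{biasN}\\
\Big\|\E\Big[\bigotimes_{l\in I}\gamma_{t,l}\Big]-m_t^{\otimes k}\Big\|_1&\le\frac{k^2e^{\beta t}}{2N}.\label{bias}
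\end{align}
\end{theorem}

For system \eqref{SSE} with Hilbert--Schmidt $A$, estimate \eqref{mse} gives the normalized case of \cite[Theorem 1]{CA}, with a constant that depends only on $T\|A\|$. The example in the appendix shows that the order $1/N$ is optimal in all three estimates, and that exponential growth in \eqref{mse} can occur. Dispersion or relaxation removes this growth.

\begin{theorem}[Uniformity in time]\label{t:unif}
\leavevmode
\begin{enumerate}
\item Let $d=3$, $H=p^2/2$, $L_i=\sqrt\lambda\,x_i$, $V=g/|x|$ and $\varepsilon=0$. There is a numerical constant $C$ such that \eqref{mse}--\eqref{bias} hold with $\beta=0$ whenever $\lambda\ge Cg^4$.
\item Let $A$ be bounded. Suppose that for some $K\ge1$ and $\nu>0$,
\[
\|(P_t\otimes\mathrm{id})X\|_1\le Ke^{-\nu t}\|X\|_1
\]
for every auxiliary space $\HH'$ and every self-adjoint $X\in\mathcal B_1(\HH\otimes\HH')$ with $\tr_1X=0$. If $\nu\ge48K\|A\|$, then \eqref{mse}--\eqref{bias} hold with $\beta=0$.
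\item Let $A$ be Hilbert--Schmidt, of any size, and let $\varepsilon=1$. Suppose that the flow $\Phi_t$ of \eqref{MF} satisfies $\|\Phi_t\sigma-\Phi_t\sigma'\|_1\le Ke^{-\nu t}\|\sigma-\sigma'\|_1$ on $\mathcal S(\HH)$, with $\nu>0$. Then
\[
\sup_{t\ge0}\E\big[\tr\big((m_t-\overline\gamma_t)^2\big)\big]\le C/N,
\]
where $C$ depends only on $K$, $\nu$ and $\|A\|_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Trace norm and independent runs]\label{c}
Let $w_1\ge w_2\ge\dots$ be the eigenvalues of $m_t$. For every integer $r\ge1$,
\[
\E\|m_t-\overline\gamma_t\|_1\le\sqrt{\frac{12re^{\beta t}}N}+2\sum_{i>r}w_i+\frac{e^{\beta t}}{2N}.
\]
If $\widehat\gamma_t$ is the average of $\overline\gamma_t$ over $R$ independent runs, then
\[
\E\|m_t-\widehat\gamma_t\|_2^2\le\frac{6e^{\beta t}}{NR}+\frac{e^{2\beta t}}{4N^2}.
\]
\end{corollary}

In particular the estimator converges in trace norm for every initial state. Moreover, a root mean square error $\delta$ at a fixed time requires only $O(\delta^{-1})$ independent runs of $O(\delta^{-1})$ trajectories each. The bound of \cite{CA} calls for one coupled system of size $O(\delta^{-2})$.

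\begin{remark}
Normalization is necessary for a bound that does not depend on the noise. For the unnormalized scheme of \cite{CA} with $A=0$ and $L=\sqrt\lambda\,\mathbf 1$, the trajectories are $e^{2\sqrt\lambda W^l_t-2\lambda t}m_t$. The mean square error is then $(e^{4\lambda t}-1)\tr(m_t^2)/N$.
\end{remark}

\section*{Conclusion}
The error of the interacting-trajectory method is controlled by the two-particle quantity $\eta(\beta)$, independently of the unravelling. This justifies the method for unbounded generators and for the Coulomb interaction, with the optimal order in $N$. The estimates apply to any system satisfying Definition \ref{def}. We have constructed such systems in the cases of Proposition \ref{p:traj}, but not for diffusive measurement of a general unbounded $L$. Time discretization, and uniformity in time for the Coulomb interaction at weak noise, are left open.

\newpage
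\section*{Appendix}
\subsection*{An example showing optimality}
Take $\HH=\mathbb C^2$, $H=h\sigma_x$, $L=0$, $A=\sigma_z\otimes\sigma_z$ and $\varepsilon=1$. Fix $0<r<1$, and give each $\gamma_{0,l}$ the Bloch vector $(r,0,\pm\sqrt{1-r^2})$, with independent fair signs. Then $m_t=\frac12(\mathbf 1+r\sigma_x)$ is stationary. The mean $\overline\gamma_t$ solves \eqref{MF}, and its Bloch vector obeys
\[
\dot x=-2zy,\qquad\dot y=2z(x-h),\qquad\dot z=2hy,\qquad\E z_0^2=(1-r^2)/N .
\]
For $h=r/2$ the linearized equations are $\dot y=rz$, $\dot z=ry$. Since the flow is smooth and $\E z_0^4=O(N^{-2})$,
\[
\lim_{N\to\infty}N\,\E\big[\tr\big((m_t-\overline\gamma_t)^2\big)\big]=\tfrac12(1-r^2)\cosh(2rt).
\]
For $h=0$, the expectations of $\sigma_x$ in $m_t$, $\E\gamma_{t,1}$ and $\brho_t^{N:1}$ are
\[
r,\qquad r\cos^N\big(2t\sqrt{1-r^2}/N\big),\qquad r\cos^{N-1}(2t/N).
\]
For $t>0$, any two of these differ by a quantity of exact order $1/N$.

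\subsection*{Technical estimates and proofs}
We begin with a product rule. For $I\subset[N]$ put
\[
\Gamma^I_s:=\bigotimes_{l\in I}\gamma_{s,l},\qquad D^I_s:=\sum_{l\in I}b_{s,l}\otimes\Gamma_s^{I\setminus\{l\}},
\]
with each factor placed according to its label. Under (U2) and (U3),
\begin{equation}\label{prod}
s\longmapsto P^{\otimes I}_{t-s}\Gamma^I_s-\int_0^sP_{t-r}^{\otimes I}D^I_r\,\dd r\quad\text{is a $\mathcal B_1$-valued martingale on }[0,t].
\end{equation}
Indeed, for $O_l$ in the separating set, the processes $\tr(O_lP_{t-s}\gamma_{s,l})$ are bounded semimartingales with no mutual covariation. By integration by parts, \eqref{prod} tested against $\bigotimes_lO_l$ is a local martingale. Its supremum is integrable by \eqref{comm} and (U2), so it is a martingale. Such products separate the points of $\mathcal B_1(\HH^{\otimes I})$, which proves \eqref{prod}.

\begin{proof}[\bf Proof of Lemma \ref{l:smooth}]
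Fix $T$. Let $\kappa$ be the maximum of $\E\int_0^Te^{-\beta t}\fa(\sigma_t)\dd t$ over all the pairs in the case considered. It is finite. We regard case 2 as the system $\gamma_{t,l}=m_t$ with $\varepsilon=1$.

Let $\sigma_s$ be the state of a pair $l\ne j$. Fix $t\le T$ and $n$, and set
\[
G_s:=(P_{t-s}^{\otimes2})^*\big(A_{(n)}^2\big)\ge0,\qquad y_s:=\tr(G_s\sigma_s).
\]
Up to a martingale, $y$ is absolutely continuous with derivative
\begin{equation}\label{dy}
-\frac\ii N\sum_\alpha\tr\big(G_s[\bA_\alpha,\Sigma_{s,\alpha}]\big).
\end{equation}
The sum has at most $2N$ terms. Each $\Sigma_{s,\alpha}$ is a state with marginal $\sigma_s$, and each $\bA_\alpha$ is a copy of $A$. In cases 1 and 2 this follows from \eqref{prod}: here $\Sigma=\gamma_l\otimes\gamma_j\otimes\gamma_i$ on $\HH^{\otimes3}$, where $i$ may equal $l$ or $j$, and $\bA_\alpha$ couples the third factor to one of the first two. In case 3, $\Sigma=\bT^J_s\brho$ and $\alpha$ runs through the undeleted pairs that meet $\{l,j\}$.

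Put $R=\bA_\alpha\Sigma_{s,\alpha}^{1/2}$, and let $\pi_{s,\alpha}\ge0$ be the marginal of $RR^\dagger$ on the two factors where $G_s$ acts. The Cauchy--Schwarz inequality gives
\[
\big|\tr\big(G_s[\bA_\alpha,\Sigma_{s,\alpha}]\big)\big|\le2\|G_s^{1/2}\Sigma_{s,\alpha}^{1/2}\|_2\|G_s^{1/2}R\|_2\le2\sqrt{y_s}\;\fa\big(P_{t-s}^{\otimes2}\pi_{s,\alpha}\big).
\]
Apply It\^o's formula to $\sqrt{y+\delta}$, with $\delta>0$. This function is concave with bounded derivative. Hence the second-order and jump corrections are nonpositive, and the stochastic integral has mean zero. We obtain
\[
\E\sqrt{y_t+\delta}\le\E\sqrt{y_0+\delta}+\frac1N\sum_\alpha\E\int_0^t\fa\big(P_{t-s}^{\otimes2}\pi_{s,\alpha}\big)\dd s .
\]
Let $\delta\to0$ and $n\to\infty$, multiply by $e^{-\beta t}$ and integrate over $[0,T]$. Since $\fa(c\sigma)=\sqrt c\,\fa(\sigma)$, Fubini's theorem and the definition of $\eta$ give
\[
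\E\int_0^Te^{-\beta t}\fa(\sigma_t)\dd t\le\eta(\beta)\Big(1+\frac1N\sum_\alpha\E\int_0^Te^{-\beta s}(\tr\pi_{s,\alpha})^{1/2}\dd s\Big)\le\frac{1+2\kappa}{26}.
\]
For the last step, note that $(\tr\pi_{s,\alpha})^{1/2}=\|R\|_2$ is the value of $\fa$ at the state of the pair coupled by $\bA_\alpha$.

Diagonal pairs $l=j$ obey the same bound. In case 1 they occur only if $\beta=26\|A\|$, and then $\fa\le\|A\|$ suffices. In case 2 their state is that of any other pair. Thus $\kappa\le(1+2\kappa)/26$, that is, $\kappa\le1/24$. Let $T\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:LR}]
We restrict the suprema to $t\le T$, so that they are finite, and let $T\to\infty$ at the end. Let $O$ act on the set $I$, and let $X$ be $J$-centred. Duhamel's formula reads
\[
\bT_tX=\bT^J_tX+\frac1N\sum_{\mathsf e\cap J\ne\emptyset}\int_0^t\bT_{t-s}Y_{s,\mathsf e}\,\dd s,\qquad Y_{s,\mathsf e}:=-\ii[\bA_{\mathsf e},\bT^J_sX].
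\]
The map $\bT^J_t$ acts as $P_t$ on each factor in $J$ separately, so $\bT^J_tX$ is $J$-centred. In particular $\tr(O\bT^J_tX)=0$ unless $J\subset I$.

Let $\mathsf e=\{l,j\}$ and $Y=Y_{s,\mathsf e}$. Then $Y$ is $(J\setminus\mathsf e)$-centred and $\tr_l\tr_jY=0$. Put $Y'=\rho_0\otimes\tr_jY$, with $\rho_0$ in the factor $j$. The operator $Y'$ is $(J\setminus\mathsf e)\cup\{l\}$-centred, with $\|Y'\|_1\le\|Y\|_1$. The operator $Y-Y'$ is $(J\setminus\mathsf e)\cup\{j\}$-centred, with norm at most $2\|Y\|_1$. We average this splitting with the one in which $l$ and $j$ are exchanged, and find
\[
|\tr(O\bT_{t-s}Y)|\le\tfrac32e^{\theta(t-s)}\big(c_{(J\setminus\mathsf e)\cup\{l\}}+c_{(J\setminus\mathsf e)\cup\{j\}}\big)\|Y\|_1 .
\]
By \eqref{LRhyp},
\begin{equation}\label{rec}
c_J\le K\mathbf 1_{J\subset I}+\frac1{8N}\sum_{\substack{\mathsf e=\{l,j\}\\ \mathsf e\cap J\ne\emptyset}}\big(c_{(J\setminus\mathsf e)\cup\{l\}}+c_{(J\setminus\mathsf e)\cup\{j\}}\big).
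\end{equation}
No set on the right is larger than $J$, so these inequalities close. Write $u=\sum_lc_{\{l\}}$ and $v=\sum_{l<j}c_{\{l,j\}}$. Summing \eqref{rec} over singletons gives
\[
u\le Kk+\frac{2(N-1)}{8N}u,\qquad\text{so}\quad u\le\tfrac43Kk .
\]
Now sum \eqref{rec} over two-element sets. The terms $\mathsf e=J$ add up to $(N-1)u$, and the others to $4(N-2)v$. Hence $v\le K\binom k2+u/8+v/2$, which gives $v\le K(k^2-\frac23k)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:ex}]
Item 1 follows from $\eta(\beta)\le\|A\|/\beta$. For item 2 we use the endpoint Strichartz estimate in Lorentz spaces \cite[Theorem 10.1]{KT}: for $d\ge3$,
\[
\int_\R\|e^{\ii u\Delta/2}\varphi\|^2_{L^{2d/(d-2),2}}\,\dd u\le C_d\|\varphi\|_{L^2}^2 .
\]
Let $\tau(\omega+\zeta)\le1$. The quantity $\dot{\mathsf c}^2+\omega^2\mathsf c^2$ is nonincreasing, so $|\dot{\mathsf c}|\le\omega$ and $\mathsf c>0$ on $[0,\tau)$. Put $u_t=\mathsf s_t/\mathsf c_t$. The Wronskian identity gives $\dot u_t=e^{-\zeta t}\mathsf c_t^{-2}$.

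Let $r=(x_1-x_2)/\sqrt2$, with conjugate momentum $p_r$. By \eqref{lang}, the law of $x_1-x_2$ in $P_t^{\otimes2}\sigma$ is the law of $\sqrt2\,\mathsf c_t(r+u_tp_r)$ in $\sigma$, convolved with the law of $\xi_t-\xi_t'$. Here $\xi'_t$ is an independent copy of $\xi_t$. By linearity of $\fa^2$, we may suppose that the marginal of $\sigma$ in the variable $r$ is given by a unit vector $\varphi$. H\"older's inequality in Lorentz spaces then yields
\begin{align*}
\fa(P_t^{\otimes2}\sigma)^2&=\E\int V^2\big(\sqrt2\,\mathsf c_tr+\xi_t-\xi'_t\big)\,|e^{\ii u_t\Delta/2}\varphi(r)|^2\dd r\\
&\le C_d\|V\|^2_{L^{d,\infty}}\,\mathsf c_t^{-2}\,\|e^{\ii u_t\Delta/2}\varphi\|^2_{L^{2d/(d-2),2}} .
\end{align*}
The shift has disappeared because the norm of $V$ is translation invariant. Changing variables from $t$ to $u$, we get
\begin{equation}\label{str}
\int_0^\tau\fa(P_t^{\otimes2}\sigma)^2\dd t\le C_d\|V\|^2_{L^{d,\infty}} .
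\end{equation}

If bounded terms of size $\Lambda=\|H'\|+\|L'\|^2$ are added, the two-particle equation acquires a source of trace norm at most $4\Lambda$. Apply \eqref{str} to the positive part of this source in Duhamel's formula. This gives \eqref{str} for the perturbed semigroup, with an extra factor $1+4\Lambda\tau$.

Finally let $\beta\ge\omega+\zeta+\Lambda$ and cut time into intervals of length $1/\beta$. The Cauchy--Schwarz inequality on each interval gives $\eta(\beta)\le C_d\|V\|_{L^{d,\infty}}\beta^{-1/2}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:wp}]
On $[0,\tau]$ consider the self-adjoint paths
\[
X_t=P_t^{\otimes k}X_0+\int_0^tP_{t-s}^{\otimes k}f_s\,\dd s,\qquad\tn X:=\|X_0\|_1+\int_0^\tau\|f_s\|_1\dd s .
\]
The product rule gives $\tn{X\otimes X'}\le\tn X\,\tn{X'}$. Left multiplication by $\bA_{\mathsf e}$ is a closed operator on $\mathcal B_1$. Splitting $X_0$ and $f_s$ into positive and negative parts, we therefore deduce from \eqref{comm} that
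\begin{equation}\label{miy}
\int_0^\tau\|[\bA_{\mathsf e},X_t]\|_1\dd t\le2\int_0^\tau\|\bA_{\mathsf e}X_t\|_1\dd t\le2e\,\eta(1/\tau)\,\tn X .
\end{equation}
The truncated commutators obey the same bound, and converge in $L^1(0,\tau;\mathcal B_1)$ by dominated convergence.

In either equation take the interaction term $f$ as the unknown. By \eqref{miy} and \eqref{K}, it is the fixed point of a contraction on the unit ball of $L^1(0,\tau;\mathcal B_1)$ when $\tau$ is small. The time $\tau$ and the contraction constant can be chosen independently of the initial state and of the truncation. This gives local existence and uniqueness. The truncated maps converge pointwise, so their fixed points converge.

The truncated solutions are states, since they evolve under $\mathcal L$ and a bounded self-adjoint Hamiltonian. Their limits are therefore states, and the construction can be iterated. Local integrability of $\fa$ follows from Lemma \ref{l:smooth} for the truncations and from Fatou's lemma.

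The same proof applies to the noiseless system $\dot\gamma_l=\mathcal L\gamma_l+b_l$ with $\varepsilon=0$ and arbitrary initial states. If $\mathcal L$ is Hamiltonian, pure states remain pure.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Write $\Gamma=\Gamma^{[N]}$, $D=D^{[N]}$ and $F_t=\E\Gamma_t$. By (U1) and \eqref{prod},
\[
F_t=P_t^{\otimes N}\rho_0^{\otimes N}+\int_0^tP_{t-s}^{\otimes N}\,\E D_s\,\dd s .
\]
For $l<j$ define
\[
C_{lj}:=-\ii[A,\gamma_l\otimes\gamma_j]-Q(\gamma_l,\gamma_j)\otimes\gamma_j-\gamma_l\otimes Q(\gamma_j,\gamma_l).
\]
Both partial traces of $C_{lj}$ vanish, because $Q$ is traceless and $A$ is symmetric. Also $\|C_{lj}\|_1\le6\fa(\gamma_l\otimes\gamma_j)$ by \eqref{comm}. The difference between the drift of $\Gamma$ and the $N$-body interaction is
\begin{equation}\label{defect}
\mathcal R:=D+\frac\ii N\sum_{\mathsf e}[\bA_{\mathsf e},\Gamma]=-\frac1N\sum_{l<j}C_{lj}\otimes\Gamma^{[N]\setminus\{l,j\}}+\frac\varepsilon N\sum_lQ(\gamma_l,\gamma_l)\otimes\Gamma^{[N]\setminus\{l\}} .
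\end{equation}
The terms of the first sum are $\{l,j\}$-centred, and those of the second are $\{l\}$-centred.

Let $\bT^{(n)}_t$ be the $N$-body semigroup with interaction $A_{(n)}$. Variation of constants gives
\begin{equation}\label{voc}
F_t-\bT^{(n)}_t\rho_0^{\otimes N}=\int_0^t\bT^{(n)}_{t-s}\,\E\mathcal R_s\,\dd s+\mathcal E_n,
\end{equation}
where
\[
\|\mathcal E_n\|_1\le\frac2N\sum_{l<j}\E\int_0^t\big\|(A-A_{(n)})(\gamma_{s,l}\otimes\gamma_{s,j})\big\|_1\dd s .
\]
For fixed $N$ this tends to zero as $n\to\infty$, by (U2) and dominated convergence.

Apply \eqref{comm} and case 3 of Lemma \ref{l:smooth} to the positive and negative parts of $X$. This shows that $A_{(n)}$ satisfies \eqref{LRhyp} with $K=1$ and $\theta=\beta$. Let $O$ be self-adjoint with $\|O\|\le1$, acting on $I$, and let $c_J$ be its constants for $\bT^{(n)}$. By \eqref{defect}, the integral in \eqref{voc}, tested against $O$, is bounded in modulus by
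\begin{equation}\label{key}
\frac1N\int_0^te^{\theta(t-s)}\Big(6\sum_{l<j}c_{\{l,j\}}\E\,\fa(\gamma_{s,l}\otimes\gamma_{s,j})+2\varepsilon\sum_lc_{\{l\}}\E\,\fa(\gamma_{s,l}\otimes\gamma_{s,l})\Big)\dd s .
\end{equation}
Lemma \ref{l:LR} gives $6\sum c_{\{l,j\}}+2\sum c_{\{l\}}\le6Kk^2$. By Lemma \ref{l:smooth}, \eqref{key} is therefore at most $6k^2e^{\beta t}/(24N)$. Let $n\to\infty$, using Proposition \ref{p:wp}, and take the supremum over $O$. This proves \eqref{biasN}.

The deterministic system $\gamma_{t,l}=m_t$ satisfies (U1)--(U3) with $\varepsilon=1$. The argument above applies to it even for unbounded $A$, by case 2 of Lemma \ref{l:smooth}. Hence
\[
\|m_t^{\otimes k}-\brho_t^{N:k}\|_1\le\frac{k^2e^{\beta t}}{4N},
\]
and \eqref{bias} follows from the triangle inequality.

For \eqref{mse}, expand
\[
\tr\big((\overline\gamma_t-m_t)^2\big)=\frac1{N^2}\sum_{l,j}\tr\big((\gamma_{t,l}-m_t)(\gamma_{t,j}-m_t)\big).
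\]
Each diagonal term is at most $2$. For $l\ne j$ the term equals $\tr\big(O(\gamma_{t,l}\otimes\gamma_{t,j}-m_t^{\otimes2})\big)$ with
\[
O=\mathsf S+\mathbf 1-m_t\otimes\mathbf 1-\mathbf 1\otimes m_t,\qquad\|O\|\le2 .
\]
By \eqref{bias} with $k=2$, its expectation is at most $4e^{\beta t}/N$. The total is at most $(2+4e^{\beta t})/N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:unif}]
\emph{Item 1.} Here $\omega=\zeta=0$ and $\xi_t=\sqrt\lambda\int_0^tB_s\dd s$, with $B$ a Brownian motion in $\R^3$. So $\xi_t-\xi'_t$ is a centred Gaussian vector with variance $2\lambda t^3/3$ in each coordinate. By symmetric rearrangement,
\[
\fa(P_t^{\otimes2}\sigma)^2\le g^2\sup_y\E|y+\xi_t-\xi'_t|^{-2}=g^2\,\E|\xi_t-\xi_t'|^{-2}=\frac{3g^2}{2\lambda t^3}.
\]
Use this for $t\ge\tau:=\lambda^{-1/2}$, and use \eqref{str} for $t\le\tau$. Then
\[
\eta(0)\le C|g|\big(\tau^{1/2}+(\lambda\tau)^{-1/2}\big)=2C|g|\lambda^{-1/4}.
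\]
Thus $\beta=0$ is admissible once $\lambda/g^4$ is large enough.

\medskip\noindent\emph{Item 2.} If $X$ is $J$-centred and $J\neq\emptyset$, then $\|\bT^J_tX\|_1\le Ke^{-\nu t}\|X\|_1$. Since $4K\|A\|/\nu\le1/12$, condition \eqref{LRhyp} holds with $\theta=-\nu/2$. With $\fa\le\|A\|$, expression \eqref{key} is at most
\[
\frac{6Kk^2}{N}\cdot\frac{2\|A\|}{\nu}\le\frac{k^2}{4N}.
\]
The rest of the proof of Theorem \ref{t:main} is unchanged.

\medskip\noindent\emph{Item 3.} Constants below depend only on $K$, $\nu$ and $\|A\|_2$. The Cauchy--Schwarz inequality gives $\|A^{X'}\|\le\|A\|_2\|X'\|_2$, so
\begin{equation}\label{QHS}
\|Q(X,X')\|_1\le2\|A\|_2\|X\|_1\|X'\|_2 .
\end{equation}
For an integer $n\ge0$, let $\mu^n_t=\overline\gamma_t$ for $t\le n$ and $\mu^n_t=\Phi_{t-n}\overline\gamma_n$ for $t\ge n$. Then
\begin{equation}\label{tel}
\overline\gamma_t-m_t=(\mu^0_t-m_t)+\sum_{0\le n<t}(\mu^{n+1}_t-\mu^n_t).
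\end{equation}
Fix $n$ and put $\Delta=\mu^{n+1}-\mu^n$. By stability, $\|\Delta_t\|_1\le Ce^{-\nu(t-n)}$ for $t\ge n$. Since $\frac1N\sum_lb_l=Q(\overline\gamma,\overline\gamma)$,
\[
\Delta_t=\frac1N\sum_lY^l_t+\int_n^tP_{t-s}\big(\mathcal A_s\Delta_s+Q(\Delta_s,\Delta_s)\big)\dd s,
\]
where
\[
\mathcal A_sX:=Q(X,\mu^n_s)+Q(\mu^n_s,X),\qquad Y^l_t:=M^t_l\big(t\wedge(n+1)\big)-M^t_l(n).
\]
The operators $Y^l_t$ are traceless, and $\|Y^l_t\|_1\le2+2\|A\|$.

Let $\mathcal U_{t,s}$ be the propagator of $\mathcal L+\mathcal A_s$. It is $\mathcal F_n$-measurable, and it is the derivative of $\Phi_{t-s}$ at $\mu^n_s$. Apply stability to the states $(1-h)\mu^n_s+h\sigma$ and $(1-h)\mu^n_s+h\sigma'$, and let $h\downarrow0$. This gives $\|\mathcal U_{t,s}X\|_1\le Ke^{-\nu(t-s)}\|X\|_1$ for all traceless self-adjoint $X$.

Let $Z^l$ solve $Z^l_t=Y^l_t+\int_n^tP_{t-s}\mathcal A_sZ^l_s\dd s$. It is traceless, and bounded on $[n,n+1]$ by Gr\"onwall's lemma. Afterwards $Z^l_t=\mathcal U_{t,n+1}Z^l_{n+1}$. Hence $\|Z^l_t\|_1\le Ce^{-\nu(t-n)}$. For $l\ne j$, (U3) gives $\E[Y^l_t\otimes Y^j_{t'}\mid\mathcal F_n]=0$. As $Z^l_t$ is a bounded $\mathcal F_n$-measurable linear function of the path $Y^l$, it follows that $\E\tr(Z^l_tZ^j_t)=0$. Moreover,
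\[
\Delta_t=\frac1N\sum_lZ^l_t+\int_n^t\mathcal U_{t,s}Q(\Delta_s,\Delta_s)\,\dd s .
\]
By \eqref{QHS} and Minkowski's inequality, $\phi(t):=e^{\nu(t-n)}(\E\|\Delta_t\|_2^2)^{1/2}$ satisfies
\[
\phi(t)\le\frac C{\sqrt N}+C\int_n^te^{-\nu(s-n)}\phi(s)\,\dd s .
\]
Gr\"onwall's lemma gives $\phi\le C/\sqrt N$. The first term of \eqref{tel} is treated in the same way: we linearize along $m$ and take $Y^l_t=P_t(\gamma_{0,l}-\rho_0)$, which are independent and centred. Summing the geometric series in \eqref{tel} ends the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c}]
Let $\delta=\overline\gamma_t-m_t$, and let $\Pi$ project onto the orthogonal complement of the first $r$ eigenvectors of $m_t$. The operator $\delta-\Pi\delta\Pi$ has rank at most $2r$ and Hilbert--Schmidt norm at most $\|\delta\|_2$. Therefore
\[
\E\|\delta\|_1\le\sqrt{2r}\,\E\|\delta\|_2+\tr(\Pi\,\E\overline\gamma_t)+\tr(\Pi m_t).
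\]
Now use \eqref{mse}, and \eqref{bias} with $k=1$. The second estimate follows from the same two bounds and the decomposition of the error into variance and squared bias.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:traj}]
\emph{Item 1.} In the interaction picture of $H$, the coefficients of \eqref{SSE} are Lipschitz on bounded sets. Since $\dd\|\psi_l\|^2=2v_l(1-\|\psi_l\|^2)\dd W^l$, the norms stay equal to one and the solution is global. It\^o's formula in the same picture gives, weakly,
\[
\dd M^t_l(s)=P_{t-s}\big(L\gamma_l+\gamma_lL^\dagger-2v_l\gamma_l\big)\dd W^l_s .
\]
This proves (U3), and (U2) is clear.

\medskip\noindent\emph{Item 2.} By Hardy's inequality, $(\varphi,\varphi')\mapsto V*(\bar\varphi\varphi')$ is bounded from $H^1\times H^1$ to $W^{1,\infty}$. The coefficients are thus Lipschitz on bounded subsets of $(H^1)^N$. As in item 1, there is a normalized solution up to the time $\tau_R$ at which $Y=\sum_l\|\psi_l\|^2_{H^1}$ reaches $R$. Switch the interaction off after $\tau_R$. This only deletes terms from \eqref{dy}, so the proof of Lemma \ref{l:smooth} bounds $\E\int_0^{T\wedge\tau_R}\fa(\gamma_l\otimes\gamma_j)\dd t$ uniformly in $R$, for $l\ne j$.

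Since $V$ is real, the Cauchy--Schwarz inequality gives
\[
\Big|\operatorname{Re}\big\langle\nabla\psi_l,-\ii\nabla\big((V*|\psi_j|^2)\psi_l\big)\big\rangle\Big|\le\|\nabla\psi_l\|\,\big\|(V*\nabla|\psi_j|^2)\psi_l\big\|\le2\|\nabla\psi_l\|\|\nabla\psi_j\|\,\fa(\gamma_l\otimes\gamma_j).
\]
Hence the drift of $\log Y$ is at most $C\big(1+\sum_{l\ne j}\fa(\gamma_l\otimes\gamma_j)\big)$, and its diffusion coefficients are bounded. It follows that $\E\log Y_{T\wedge\tau_R}\le C_{T,N}$. As $Y\ge1$, we get $\mathbb P(\tau_R\le T)\le C_{T,N}/\log R$, so there is no explosion. Property (U2) follows by monotone convergence, and (U3) follows as in item 1.

\medskip\noindent\emph{Item 3.} Let $B^l$ be independent Brownian motions in $\R^3$, and $\xi^l_t=\sqrt\lambda\int_0^tB^l_s\dd s$. For each path, solve the noiseless system with $H=p^2/2$ and the potentials $V(x_1-x_2+\xi^l_t-\xi^j_t)$. The proof of \eqref{str} allows any time-dependent shift of $V$. The proofs of Lemma \ref{l:smooth} and Proposition \ref{p:wp} therefore apply with constants independent of the path. They give adapted pure states $\tilde\gamma_{t,l}$.

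Let $\gamma_{t,l}$ be the translate of $\tilde\gamma_{t,l}$ by $(\xi^l_t,\sqrt\lambda B^l_t)$ in phase space. It satisfies (U2) by the pathwise bound. For a Weyl operator $O=e^{\ii(q\cdot x+q'\cdot p)}$,
\[
\tr(OP_{t-s}\gamma_{s,l})=\E\Big[e^{\ii(q\cdot\xi^l_t+\sqrt\lambda\,q'\cdot B^l_t)}\Bigm|\mathcal F_s\Big]\,\tr\big(Oe^{-\ii(t-s)H}\tilde\gamma_{s,l}e^{\ii(t-s)H}\big).
\]
The first factor is a martingale driven by $B^l$. The second is absolutely continuous, and contributes $\tr(OP_{t-s}b_{s,l})\dd s$ to the differential of the product. Weyl operators separate the points of $\mathcal B_1$, so (U3) holds.
\end{proof}

\end{document}
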